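\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}

\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\KO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sd}{\mathbin{\Delta}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\PCA}{\Pi^1_1\mbox{-}\mathsf{CA}_0}
\newcommand{\PtCA}{\Pi^1_2\mbox{-}\mathsf{CA}_0}
\newcommand{\SAC}{\Sigma^1_1\mbox{-}\mathsf{AC}_0}
\newcommand{\SDC}{\Sigma^1_1\mbox{-}\mathsf{DC}_0}
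\newcommand{\PM}{\mathsf{PM}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\MIM}{\mathsf{MIM}}
\newcommand{\SMM}{\mathsf{SMM}}
\newcommand{\MCSF}{\mathsf{MCSF}}
\newcommand{\MRSF}{\mathsf{MRSF}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\Left}{\mathrm{Left}}

\begin{document}

\title{The exact strength of Steffens' matching theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Steffens proved that a countable graph has a perfect matching if every matching can be augmented at every uncovered vertex, and that every countable graph has a matching of maximal support. The best known upper bound for both theorems was $\PtCA^+$. We show that, over $\RCA$, the first is equivalent to $\ATR$ and the second to $\PCA$. This proves and strengthens the conjectures of Flood, Jura, Levin and Markkanen, and it determines the strength of two maximality principles studied by Shore.

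We also show that the existence of strongly maximal matchings in countable graphs is equivalent to $\ATR$. This extends Simpson's theorem on K\"onig duality from bipartite graphs to all graphs.
\end{abstract}

\section{Introduction}

The classical proofs in infinite matching theory apply Zorn's Lemma, often infinitely many times. For K\"onig's duality theorem on countable bipartite graphs, much weaker methods are known to suffice \cite{AMS,simpsonkdt}. Here we determine exactly which axioms are needed for the theorems of Steffens \cite{steffens} on arbitrary countable graphs.

\subsection{Perfect and maximal matchings}

A \emph{matching} of a graph $G=(V,E)$ is a set $M$ of pairwise disjoint edges. Its \emph{support} $V(M)$ is the set of vertices that it covers, and $M$ is \emph{perfect} if $V(M)=V$. Paths are finite or one-way infinite, and do not repeat vertices. A path is \emph{$M$-alternating} if its edges are in turn inside and outside $M$. An $M$-alternating path with at least one edge is \emph{$M$-augmenting} if its first vertex is outside $V(M)$, and so is its last vertex if it has one. For such a path $P$, the symmetric difference $M\sd P$ is a matching that covers $V(M)$ and the ends of $P$.

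\begin{definition}
A graph satisfies \emph{condition (A)} if, for each matching $M$, each vertex outside $V(M)$ is the first vertex of an $M$-augmenting path.
\end{definition}

\begin{theorem}[Steffens \cite{steffens}]
Let $G$ be a countable graph.
\begin{enumerate}
\item Condition (A) is necessary and sufficient for $G$ to have a perfect matching.
\item Some matching of $G$ has support that is maximal under inclusion.
\end{enumerate}
\end{theorem}

Necessity in (1) is elementary. The rest of Steffens' argument rests on the following notion.

\begin{definition}
An $M$-augmenting path is \emph{proper} if it contains an edge of $M$. A matching $M$ is \emph{independent} if it has no proper augmenting path. A subgraph of $G$ is \emph{independent} if it has perfect matchings and all of them are independent in $G$.
\end{definition}

We also consider a second kind of maximality. Call a matching \emph{strongly maximal} if it has no finite augmenting path. This agrees with the usual definition by \cite[Lemma 3.1]{ABGS}. Aharoni \cite{aharoni} showed that every graph has such a matching.

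\subsection{Earlier bounds on computational strength}

Aharoni, Magidor and Shore \cite{AMS} showed that countable K\"onig duality implies $\ATR$ and is provable in $\PCA$. Simpson \cite{simpsonkdt} then proved it in $\ATR$, using countable coded $\omega$-models. Shafer \cite{shafer} used such models to prove the countable Menger theorem in $\PCA$.

Flood, Jura, Levin and Markkanen \cite{FJLM} began the analysis of Steffens' two theorems, which they call $\PM$ and $\MM$. They proved both in $\PtCA^+$, the system of $\omega$-fold iterated $\Pi^1_2$ comprehension. They proved the existence of maximal independent matchings, $\MIM$, in $\PtCA$. In the other direction, they showed that $\MM$ and $\MIM$ imply $\PCA$, that $\PM$ implies $\SAC$, and that $\PM$ implies $\ATR$ in the presence of $\Pi^1_1$ transfinite induction. They conjectured that $\MM$ and $\MIM$ are equivalent, that $\Pi^1_1\mbox{-}\mathsf{TR}_0$ proves $\PM$, that $\PtCA$ proves $\MM$, and that $\PM$ for graphs without infinite paths is equivalent to $\ATR$ \cite[Conjectures 4.19 and 6.16]{FJLM}.

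More recently, Shore \cite{shore} met the same gap in the bipartite setting. His principles $\MCSF$ and $\MRSF$ concern maximal subfamilies of a countable family of sets. He showed that both imply $\PCA$, and gave the upper bounds $\PtCA$ and $\PtCA^+$ respectively.

We close all of these gaps. Our reference for reverse mathematics is \cite{simpson}, and for hyperarithmetical theory it is \cite{sacks}.

\section{Summary of results}

All graphs have vertex set contained in $\N$. The first five principles below are those of \cite{FJLM}.

\begin{statement}
We consider the following sentences of second order arithmetic.
\begin{enumerate}
\item $\PM$: every graph satisfying condition (A) has a perfect matching.
\item $\MM$: every graph has a matching of maximal support.
\item $\MIM$: every graph has an independent matching whose support is maximal among those of independent matchings.
\item Sequential $\PM$: for every sequence $\la G_i\ra$ of disjoint graphs there is a sequence $\la M_i\ra$ of matchings such that $M_i$ is a perfect matching of $G_i$ whenever $G_i$ satisfies condition (A).
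\item $(\star)$: every nonempty graph satisfying condition (A) has a nonempty independent subgraph.
\item $\SMM$: every graph has a strongly maximal matching.
\end{enumerate}
The prefix ``Finite Path'' restricts a principle to graphs with no infinite path.
\end{statement}

\begin{theorem}\label{mainA}
Over $\RCA$, each of the following is equivalent to $\ATR$: $\PM$, $(\star)$, $\SMM$, Finite Path $\MM$, Finite Path $\PM$, and Finite Path $\PM$ for forests.
\end{theorem}

\begin{theorem}\label{mainB}
Over $\RCA$, each of the following is equivalent to $\PCA$: $\MM$, $\MIM$, and Sequential $\PM$.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick]
\node (P) at (0,1.8) {$\PCA$};
\node (A) at (0,0) {$\ATR$};
\node[right,align=left] (PP) at (4.4,1.8) {$\MM$; $\MIM$; Sequential $\PM$;\\ $\MCSF$; $\MRSF$};
\node[right,align=left] (AA) at (4.4,0) {$\PM$; $(\star)$; $\SMM$;\\ Finite Path $\PM$; Finite Path $\MM$};
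\draw[->,double] (P)--(A);
\draw[<->] (P)--node[above]{\scriptsize Thm.~\ref{mainB}, Cor.~\ref{families}}(PP);
\draw[<->] (A)--node[above]{\scriptsize Thm.~\ref{mainA}}(AA);
\end{tikzpicture}
\caption{The classification over $\RCA$. The double arrow is strict.}
\end{figure}

The proofs also give two effective bounds. A graph $G$ with no perfect matching has a counterexample to condition (A) that is hyperarithmetical in $G$ (Corollary~\ref{hypobs}). Every graph $G$ has a matching of maximal support computable from its hyperjump $\KO^G$ (Corollary~\ref{hyperjump}).

The earlier upper bounds arise from taking a maximal independent matching once for each vertex. Our constructions take none. In Section~\ref{sec.comb} we show that if every way of matching a vertex $v$ creates a new failure of condition (A), then these failures can be assembled \emph{arithmetically} into an independent matching that covers $v$ or all its neighbors. Section~\ref{sec.upper} derives the upper bounds from this. Section~\ref{sec.lower} contains the reversals, and Section~\ref{sec.families} treats Shore's principles.

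We use the following results from \cite{simpson}.
\begin{enumerate}
\item[(F1)] In $\ACA$, the Kleene--Brouwer order of a tree with no infinite path is a well order (Lemma V.1.3).
\item[(F2)] In $\ACA$, a $\Sigma^1_1$ formula that holds of all well orders also holds of some set that is not a well order (Theorem V.1.9).
\item[(F3)] In $\ATR$, every set belongs to a countable coded $\omega$-model of $\SDC$ (Theorem VIII.4.20). The system $\SDC$ includes $\ACA$ and $\Sigma^1_1$ choice, and it proves $\Pi^1_1$ transfinite induction (Theorem VIII.5.12).
\item[(F4)] $\PCA$ proves $\Pi^1_1$ uniformization, with no new parameters (Section VI.2). It also proves $\Sigma^1_1$ choice (Theorem V.8.3), so that $\Pi^1_1$ formulas are closed under number quantifiers.
\item[(F5)] $\Delta^0_1$ determinacy for games on $\N$ is equivalent to $\ATR$ (Steel; Theorem V.8.7).
\end{enumerate}

\section{Obstructions and independent matchings}\label{sec.comb}

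In this section we reason in $\ACA$ with $\Pi^1_1$ induction. The extra induction enters only through Lemma~\ref{union}. The results therefore hold in $\PCA$. They also hold in every countable coded $\omega$-model of $\ACA$, because satisfaction of a fixed formula in such a model is arithmetical in its code.

An object is \emph{uniformly arithmetical} in some data if one fixed arithmetical formula defines it from those data. To obtain such definitions, we always choose the least suitable number or finite path, and we divide into cases only on arithmetical conditions.

We write $H[X]$ for the subgraph induced on $X$, and $H-X$ or $H-x$ for the result of deleting vertices. Given matchings $M,N$ and a vertex $x\notin V(M)$, let $P(x;N,M)$ be the maximal path that starts at $x$ and takes edges from $N,M,N,\dots$ in turn. This path may be trivial or infinite. It is the whole component of $x$ in $M\cup N$, and it has no edge in $M\cap N$.

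\begin{definition}
Let $M$ be a matching of $H$.
\begin{enumerate}
\item A pair $(M,s)$ is an \emph{obstruction} in $H$ if $s\in V(H)\setminus V(M)$ and no $M$-augmenting path starts at $s$.
\item An \emph{$M$-escape} from $b\in V(M)$ is an $M$-alternating path that starts at $b$ with an edge of $M$, and is infinite or ends outside $V(M)$. We say that $M$ \emph{pins} $b$ if $b\in V(M)$ and there is no $M$-escape from $b$.
\end{enumerate}
\end{definition}

Thus condition (A) says that there is no obstruction. We first relate these notions to supports. Part (2) below is essentially Lemma~1 of \cite{steffens}.

\begin{lemma}\label{support}
Let $M$ be a matching of $H$.
\begin{enumerate}
\item For a vertex $s\notin V(M)$, the pair $(M,s)$ is an obstruction if and only if no matching covers $V(M)\cup\{s\}$.
\item If $M$ is independent and a matching $N$ covers $V(M)$, then no edge of $N$ has exactly one end in $V(M)$.
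\item $M$ pins $b$ if and only if every matching that covers $V(M)\setminus\{b\}$ also covers $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s\notin V(M)$ and $N$ covers $V(M)\cup\{s\}$, then $P(s;N,M)$ is $M$-augmenting. It is proper if the $N$-mate of $s$ is in $V(M)$. Conversely, if $P$ is an $M$-augmenting path from $s$, then $M\sd P$ covers $V(M)\cup\{s\}$. This proves (1) and (2).

Both sides of (3) fail when $b\notin V(M)$, so let $b\in V(M)$. If $P$ is an escape from $b$, then $M\sd P$ covers $V(M)\setminus\{b\}$ and misses $b$. If a matching $N$ covers $V(M)\setminus\{b\}$ and misses $b$, then $P(b;M,N)$ is an escape from $b$.
\end{proof}

Say that a pair $(N,s)$ \emph{opens in $H$} if some \emph{finite} $N$-augmenting path in $H$ starts at $s$. This property is arithmetical. Suppose that $(N,s)$ is an obstruction in an induced subgraph $H'$ of $H$. An $N$-augmenting path in $H$ from $s$ must leave $H'$, and it ends as soon as it does so. Hence
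\begin{equation}\label{opens}
(N,s)\text{ remains an obstruction in }H\iff (N,s)\text{ does not open in }H.
\end{equation}

Steffens \cite[Lemma 5]{steffens} obtains an independent subgraph from any failure of condition (A). The next lemma is a variant that keeps track of a pinned vertex.

\begin{lemma}\label{pin}
Suppose that $(N,s)$ is an obstruction in $H-b$ and opens in $H$. Then $H$ has an independent matching that pins $b$, uniformly arithmetical in the data.
\end{lemma}

\begin{proof}
Take a finite $N$-augmenting path in $H$ from $s$. It must end at $b$. Augmenting along it gives a matching $M$ with $V(M)=V(N)\cup\{s,b\}$. By Lemma~\ref{support}(1) in $H-b$ and Lemma~\ref{support}(3) in $H$, the matching $M$ pins $b$.

Call a finite $M$-alternating path a \emph{$b$-path} if it starts at $b$ with an edge of $M$. Let $I$ consist of the edges of $M$ that lie on $b$-paths. If a $b$-path ends with an edge outside $M$, then its last vertex is in $V(M)$, since $M$ pins $b$. The mate of that vertex is not on the path, so the path can be extended by an edge of $M$. It follows that every $b$-path is $I$-alternating and has all its vertices in $V(I)$.

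An $I$-escape from $b$ would be $M$-alternating, since each of its edges outside $I$ meets an edge of $I$. It would therefore be an infinite $M$-escape, or a $b$-path ending outside $V(I)$. Neither exists, so $I$ pins $b$.

Suppose that $P$ is a proper $I$-augmenting path. The set $W=V(P)\cap V(I)$ is nonempty, and the $I$-edge at each vertex of $W$ lies on $P$. Take a $b$-path that meets $W$, and let $Q$ be its initial segment up to its first vertex $x\in W$. Then $Q$ meets $P$ only at $x$, since $V(Q)\subseteq V(I)$. Either $x=b$ or the last edge of $Q$ is outside $I$, since $W$ is closed under taking mates. Follow $Q$, and then follow $P$ from $x$ in the direction of the $I$-edge at $x$. This is an $I$-escape from $b$, a contradiction. So $I$ is independent.
\end{proof}

For matchings $N$ and $I$, let $N/I$ be the set of edges of $N$ disjoint from $V(I)$. Part (1) of the next lemma is the argument of \cite[Lemma 4.4]{aharoni}; see also \cite[Lemmas 4.2 and 4.3]{FJLM}.

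\begin{lemma}\label{indep}
Let $I$ be an independent matching of $H$, and let $H'=H-V(I)$.
\begin{enumerate}
\item If $(N,s)$ is an obstruction in $H'$, then $(I\cup N,s)$ is an obstruction in $H$. If $N$ is independent in $H'$, then $I\cup N$ is independent in $H$.
\item If $N$ is independent in $H$, then $N/I$ is independent in $H'$.
\item If $(N,s)$ is an obstruction in $H$, then $P(s;I,N)$ has a last vertex $x$, and $(N/I,x)$ is an obstruction in $H'$.
\item If $N$ pins $b$ in $H$ and $N/I=\emptyset$, then $I$ pins $b$ in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $N$ be a matching of $H'$, and suppose that an $(I\cup N)$-augmenting path meets $V(I)$. Consider the segment that starts just before the path first enters $V(I)$ and stops at the next vertex outside $V(I)$, if there is one. This is a proper $I$-augmenting path, which is impossible. So every $(I\cup N)$-augmenting path in $H$ is an $N$-augmenting path in $H'$. Both assertions follow.

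(2) Let $N$ be any matching of $H$. For $x\in V(H')\setminus V(N/I)$, put $Q_x=P(x;N,I)$. If $Q_x$ is nontrivial, then its second vertex is in $V(I)$, so it contains an edge of $I$. By independence it is then finite and ends with an edge of $I$. Whether or not it is trivial, $Q_x$ thus ends outside $V(N)$, and $x$ is its only vertex in $H'$. The paths $Q_x$ are distinct components of $I\cup N$, so they are pairwise disjoint.

Now let $P$ be an $(N/I)$-augmenting path in $H'$ from $x$. Put the reverse of $Q_x$ in front of $P$, and append $Q_y$ if $P$ has a last vertex $y$. The result is an $N$-augmenting path in $H$ that starts at the last vertex of $Q_x$. It is proper if $P$ is proper. This proves (2).

(3) The path $P(s;I,N)$ is not $N$-augmenting. Hence it is trivial, or it is finite and ends with an edge of $N$ that meets $V(I)$. In both cases its last vertex $x$ lies in $V(H')\setminus V(N/I)$, and $Q_x$ ends at $s$. By the preceding paragraph, no $(N/I)$-augmenting path in $H'$ starts at $x$.

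(4) Otherwise, Lemma~\ref{support}(3) gives a matching $K$ that covers $V(I)\setminus\{b\}$ and misses $b$. The path $R=P(b;N,K)$ is nontrivial and is not an $N$-escape. So it ends with an edge $e\in N$ at a vertex $y\notin V(K)\cup\{b\}$. In particular $y\notin V(I)$. The other end of $e$ is in $V(I)$, because $N/I=\emptyset$. But $K\sd R$ covers $V(I)$ and contains $e$, contrary to Lemma~\ref{support}(2).
\end{proof}

We can now merge any sequence of independent matchings, whether or not their supports form a chain.

\begin{lemma}\label{union}
Let $\la I_n\ra$ be a sequence of independent matchings of $H$. There is an independent matching $J$, uniformly arithmetical in the data, that pins every vertex pinned by some $I_n$.
\end{lemma}

\begin{proof}
Put $J_0=\emptyset$, $J_{n+1}=J_n\cup(I_n/J_n)$, and $J=\bigcup_n J_n$. Whether $x\in V(J_{n+1})$ is determined by whether $x$ has an $I_n$-mate, and whether $x$ and that mate belong to $V(J_n)$. Unwinding this recursion gives a finite computation. So $\la J_n\ra$ is uniformly computable from the jump of $\la I_n\ra$, and $J$ is uniformly arithmetical.

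Each $J_n$ is independent, by Lemma~\ref{indep}(1,2) and $\Pi^1_1$ induction. The proof of Lemma~\ref{indep}(1), applied to $J_n$ and $J\setminus J_n$, shows that a $J$-augmenting path avoids $V(J_n)$ for every $n$. Thus $J$ is independent. Finally, $I_n/J=\emptyset$ for every $n$, so Lemma~\ref{indep}(4) applies.
\end{proof}

The next lemma replaces the appeal to Zorn's Lemma in the vertex-by-vertex constructions of \cite{PS,steffens}.

\begin{lemma}\label{key}
Let $v\in V(H)$. Suppose we are given a sequence that assigns to each neighbor $b$ of $v$ an obstruction $(N_b,s_b)$ in $H-\{v,b\}$ which opens in $H$. Then $H$ has an independent matching $I$, uniformly arithmetical in the data, that covers $v$ or covers every neighbor of $v$.
\end{lemma}

\begin{proof}
Suppose first that some $(N_b,s_b)$ does not open in $H-v$. By \eqref{opens} it is an obstruction in $H-v$. Lemma~\ref{pin} then gives an independent matching of $H$ that pins, and hence covers, $v$.

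Otherwise, apply Lemma~\ref{pin} inside $H-v$ to each $(N_b,s_b)$. This gives a sequence of independent matchings $I_b$ of $H-v$, where $I_b$ pins $b$ in $H-v$. Put $I_n=\emptyset$ if $n$ is not a neighbor of $v$. By Lemma~\ref{union}, there is an independent matching $I$ of $H-v$ that pins every neighbor of $v$ in $H-v$.

It remains to see that $I$ is independent in $H$. A proper $I$-augmenting path in $H$ would contain $v$, necessarily as an end. After reversing the path if necessary, we may assume that it starts at $v$. Deleting $v$ then leaves an $I$-escape in $H-v$ from a neighbor of $v$, a contradiction.
\end{proof}

\begin{lemma}\label{step}
Let $v\in V(H)$. Suppose we are given a sequence that assigns to each neighbor $b$ of $v$ an obstruction $(N_b,s_b)$ in $H-\{v,b\}$. Then there is an obstruction in $H$, uniformly arithmetical in the data.
\end{lemma}

\begin{proof}
If some $(N_b,s_b)$ does not open in $H$, use that one. Otherwise take $I$ from Lemma~\ref{key}. By Lemma~\ref{indep}(1), it suffices to find an obstruction in $H-V(I)$.

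If $v\notin V(I)$, then $v$ is isolated in $H-V(I)$, and $(\emptyset,v)$ will do. If $\{v,b\}\in I$, then $I'=I\setminus\{\{v,b\}\}$ is independent in $H-\{v,b\}$, because a proper $I'$-augmenting path there is a proper $I$-augmenting path in $H$. Lemma~\ref{indep}(3), applied in $H-\{v,b\}$ to $I'$ and $(N_b,s_b)$, gives an obstruction in $H-V(I)$.
\end{proof}

\section{Finding perfect and maximal matchings}\label{sec.upper}

\subsection{A proof of \texorpdfstring{$\PM$ in $\ATR$}{PM in ATR0}}

We iterate Lemma~\ref{step} along the tree of failed attempts to build a perfect matching. Being an obstruction is $\Pi^1_1$, and $\ATR$ does not prove $\Pi^1_1$ transfinite induction. For this reason the verification takes place in an $\omega$-model chosen after the recursion is complete.

\begin{theorem}\label{PMupper}
$\ATR$ proves $\PM$.
\end{theorem}

\begin{proof}
Suppose that $G$ has no perfect matching. For a finite sequence $\sigma$ of disjoint edges, let $G_\sigma$ be the result of deleting their ends from $G$. This graph is nonempty; let $v_\sigma$ be its least vertex. Let $T$ be the tree with root $\la\ra$ in which the children of $\sigma$ are the sequences $\sigma^\frown\{v_\sigma,b\}$, for $b$ a neighbor of $v_\sigma$ in $G_\sigma$. An infinite path through $T$ would give a perfect matching. By (F1), the Kleene--Brouwer order of $T$ is a well order.

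Define $\la\Omega_\sigma:\sigma\in T\ra$ by arithmetical transfinite recursion along this order. To obtain $\Omega_\sigma$, apply the arithmetical definition from Lemma~\ref{step} to $G_\sigma$, $v_\sigma$, and the sequence of $\Omega_\tau$ for the children $\tau$ of $\sigma$. The definition yields a set whether or not its inputs are obstructions.

Suppose that $\Omega_{\la\ra}$ is not an obstruction in $G$. This is a $\Sigma^1_1$ assertion, so fix a witness $Y$ for it. By (F3), take a countable coded $\omega$-model $\M$ of $\ACA$ containing $G$, $\la\Omega_\sigma\ra$ and $Y$. The set
\[
\{\sigma\in T:\ \M\models\text{``$\Omega_\sigma$ is not an obstruction in $G_\sigma$''}\}
\]
exists by arithmetical comprehension and contains the root. Let $\sigma$ be its Kleene--Brouwer least element. In $\M$, the set $\Omega_\tau$ is an obstruction in $G_\tau$ for each child $\tau$ of $\sigma$. Lemma~\ref{step} holds in $\M$, so $\M$ regards $\Omega_\sigma$ as an obstruction in $G_\sigma$, a contradiction.

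Thus $\Omega_{\la\ra}$ is an obstruction, and $G$ fails condition (A).
\end{proof}

\begin{corollary}\label{hypobs}
A countable graph $G$ has either a perfect matching or an obstruction hyperarithmetical in $G$.
\end{corollary}

\begin{proof}
The recursion above runs along a $G$-computable well order, with $G$ as its only set parameter.
\end{proof}

So condition (A) is equivalent to its restriction to matchings hyperarithmetical in $G$. That restriction is $\Sigma^1_1$, by Kleene's theorem on quantification over hyperarithmetical sets. It is a criterion of the kind requested in \cite[Question 5.5]{FJLM}.

\subsection{A proof of \texorpdfstring{$\MM$ in $\PCA$}{MM in Pi11-CA0}}

We build a matching one vertex at a time, taking every piece from a fixed countable coded $\omega$-model. The idea of confining such a construction to a model comes from Simpson \cite{simpsonkdt}. We will use the construction twice, so we first isolate what it requires.

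Fix $G=(V,E)$. A \emph{triple} is a tuple $(X,N,s)$ in which $X\subseteq V$, $N$ is a matching of $G[X]$, and $s\in X\setminus V(N)$. It is \emph{correct} if $(N,s)$ is an obstruction in $G[X]$. For $X\subseteq Y\subseteq V$, it \emph{opens in $Y$} if $(N,s)$ opens in $G[Y]$.

For $v\in X$, a \emph{fan at $(X,v)$} is a sequence $F$ that assigns to each neighbor $b$ of $v$ in $G[X]$ a triple $(X\setminus\{v,b\},N_b,s_b)$ which opens in $X$. Let $I(X,v,F)$ be the set obtained by applying the arithmetical definition from Lemma~\ref{key} to $G[X]$, $v$ and $F$.

Consider the following rules, whose premises and conclusions are required to be triples.
\begin{enumerate}
\item[(R1)] If $s$ is isolated in $G[X]$, infer $(X,\emptyset,s)$ from no premises.
\item[(R2)] Let $e$ be an edge of $G[X]$. From a triple $(X\setminus e,N,s)$ that does not open in $X$, infer $(X,N\cup\{e\},s)$.
\item[(R3)] Let $F$ be a fan at $(X,v)$, and let $I=I(X,v,F)$. From the members of $F$ and $(X\setminus V(I),N,s)$, infer $(X,I\cup N,s)$.
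\end{enumerate}
Being an instance of a rule is arithmetical. Moreover, $\ACA$ with $\Pi^1_1$ induction proves that the rules are \emph{sound}: correct premises give a correct conclusion. This is clear for (R1). For (R2), use \eqref{opens} and Lemma~\ref{support}(1). For (R3), use Lemmas~\ref{key} and~\ref{indep}(1).

\begin{definition}
Let $\M$ be a countable coded $\omega$-model of $\ACA$ containing $G$. Let $\Cc$ be a collection of triples in $\M$, given by a set of indices which need not belong to $\M$. We call $\Cc$ \emph{adequate} if the following hold.
\begin{enumerate}
\item[(C1)] Every member of $\Cc$ is correct in the sense of $\M$.
\item[(C2)] If an instance of a rule belongs to $\M$ and all its premises are in $\Cc$, then its conclusion is in $\Cc$.
\item[(C3)] Let $v\in X\subseteq V$ with $X\in\M$. Suppose that, for each neighbor $b$ of $v$ in $G[X]$, some member of $\Cc$ with first coordinate $X\setminus\{v,b\}$ opens in $X$. Then $\M$ contains a fan at $(X,v)$ whose members are all in $\Cc$.
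\end{enumerate}
\end{definition}

\begin{proposition}\label{construction}
The following is provable in $\ACA$. If $\Cc$ is adequate, then $G$ has a matching $M$ such that, for each $s\in V\setminus V(M)$, there is $N\subseteq M$ with $(V,N,s)\in\Cc$.
\end{proposition}

\begin{proof}
We define sets $X_n\in\M$ and matchings $K_n\in\M$ of $G[X_n]$, with $X_0=V$ and $X_{n+1}=X_n\setminus V(K_n)$. At stage $n$, use the first case that applies.
\begin{enumerate}
\item If $n\notin X_n$, put $K_n=\emptyset$.
\item Suppose that $n$ has a neighbor $b$ in $G[X_n]$ such that no member of $\Cc$ with first coordinate $X_n\setminus\{n,b\}$ opens in $X_n$. Put $K_n=\{\{n,b\}\}$.
\item Otherwise, (C3) gives a fan $F_n\in\M$ at $(X_n,n)$ with members in $\Cc$. Put $K_n=I(X_n,n,F_n)$. By (C1) and Lemma~\ref{key} in $\M$, this is a matching of $G[X_n]$ that covers $n$ or all its neighbors in $G[X_n]$.
\end{enumerate}
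Always choose the least suitable vertex or index. This is then a recursion on numbers whose step is arithmetical in the codes of $\M$ and $\Cc$, so $\ACA$ can carry it out. The supports of the $K_n$ are disjoint, so $M=\bigcup_nK_n$ is a matching.

Let $s\in V\setminus V(M)$. Then case 3 applied at stage $s$, and $s$ is isolated in $G[X_{s+1}]$. For $k\le s+1$, put
\[
R_k=\Bigl(X_k,\ \bigcup_{k\le j\le s}K_j,\ s\Bigr).
\]
By (C2) and (R1), $R_{s+1}\in\Cc$. Suppose that $k\le s$ and $R_{k+1}\in\Cc$. According to the case used at stage $k$, either $R_k=R_{k+1}$, or $R_k$ follows from $R_{k+1}$ by (R2), or it follows from $F_k$ and $R_{k+1}$ by (R3). These instances belong to $\M$, so $R_k\in\Cc$. Arithmetical induction gives $R_0\in\Cc$, as required.
\end{proof}

To prove $\MM$, we let $\M$ consist of the sets $\Delta^1_1$ in $G$. The next lemma is Kreisel's classical selection theorem (see \cite[Chapter II]{sacks}). We include the proof to show that it is available in $\PCA$.

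\begin{lemma}\label{selection}
The following is provable in $\PCA$. The sets $\Delta^1_1$ in $G$ form a countable coded $\omega$-model $\M$ of $\ACA$. If $\varphi$ is $\Pi^1_1$ with parameters in $\M$ and $\forall b\,\exists Y\in\M\,\varphi(b,Y)$, then $\M$ contains a sequence $\la Y_b\ra$ with $\forall b\,\varphi(b,Y_b)$. Here $\varphi$ is evaluated outside $\M$.
\end{lemma}

\begin{proof}
We use (F4) throughout. Take a universal $\Pi^1_1$ formula with set parameter $G$ and number variables $e,n,m$. Uniformize it in $m$ to obtain $\pi(e,n,m)$. Put
\[
D=\{e:\forall n\,\exists m\,\pi(e,n,m)\},\qquad Z_e=\{n:\pi(e,n,1)\}.
\]
Then $D$ is $\Pi^1_1$ in $G$. For $e\in D$, the complement of $Z_e$ is defined by $\exists m\ne1\,\pi(e,n,m)$. Hence the $Z_e$ with $e\in D$ are exactly the sets $\Delta^1_1$ in $G$. They can be coded together by $\Pi^1_1$ comprehension. They satisfy $\ACA$ because $\Pi^1_1$ formulas are closed under number quantifiers.

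If $e\in D$ and $\psi$ is $\Pi^1_1$, then $\psi(Z_e)$ is equivalent to
\[
\forall Y\,\bigl[\psi(Y)\vee\exists n\,\exists m\,\bigl(\pi(e,n,m)\wedge(m=1\leftrightarrow n\notin Y)\bigr)\bigr],
\]
which is $\Pi^1_1$. The parameters of $\varphi$ can be replaced by their indices in the same way. So the relation ``$e\in D$ and $\varphi(b,Z_e)$'' is $\Pi^1_1$ in $G$. Uniformize it to obtain a total function $b\mapsto e_b$ whose graph is $\Pi^1_1$ in $G$. Both $\{(n,b):n\in Z_{e_b}\}$ and its complement are then $\Pi^1_1$ in $G$, so $\la Z_{e_b}\ra\in\M$.
\end{proof}

\begin{theorem}\label{MMupper}
$\PCA$ proves $\MM$.
\end{theorem}

\begin{proof}
Take $\M$ from Lemma~\ref{selection}. By $\Pi^1_1$ comprehension, form the collection $\Cc$ of triples in $\M$ that are really correct. Condition (C1) holds because correctness is $\Pi^1_1$. Condition (C2) holds by soundness, and (C3) holds by Lemma~\ref{selection}.

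Let $M$ be given by Proposition~\ref{construction}. For each vertex $s\notin V(M)$, there is an obstruction $(N,s)$ in $G$ with $N\subseteq M$. By Lemma~\ref{support}(1), no matching covers $V(N)\cup\{s\}$, so none covers $V(M)\cup\{s\}$. Thus $M$ has maximal support.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainB}]
Over $\RCA$, $\MM$ implies both $\MIM$ and Sequential $\PM$ \cite[Propositions 4.14 and 5.7]{FJLM}. Each of these implies $\PCA$ \cite[Theorem 5.6 and Proposition 5.8]{FJLM}. Theorem~\ref{MMupper} closes both cycles.
\end{proof}

\begin{corollary}\label{hyperjump}
Every countable graph $G$ has a matching of maximal support computable from $\KO^G$, uniformly in $G$.
\end{corollary}

\begin{proof}
Run the construction with the indices $e\in D$ of Lemma~\ref{selection}. Given an index for $X_n$, the assertion that a neighbor $b$ is unsuitable for case 2 is $\Pi^1_1$ in $G$. So is the assertion that all neighbors are unsuitable, and so is the assertion that $e$ is an index of a fan of correct triples at $(X_n,n)$. Hence $\KO^G$ can decide which case applies, and can search for $b$ or $F_n$ and for indices of $K_n$ and $X_{n+1}$. After stage $n$, the vertex $n$ is either covered or isolated in the remaining graph. An edge at $n$ therefore lies in $M$ if and only if it lies in $K_0\cup\dots\cup K_n$.
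\end{proof}

This bound is optimal up to arithmetical equivalence. Applied to the computable trees, the proof of \cite[Theorem 5.6]{FJLM} gives a computable graph such that $\KO$ is arithmetical in each of its matchings of maximal support.

\subsection{A proof of \texorpdfstring{$\SMM$ in $\ATR$}{SMM in ATR0}}

To exclude finite augmenting paths, correctness in the sense of $\M$ is enough. We can therefore work along a linear order that merely appears well ordered to $\M$.

\begin{theorem}\label{SMMupper}
$\ATR$ proves $\SMM$.
\end{theorem}

\begin{proof}
Fix $G$. Consider the following $\Sigma^1_1$ property of $L$: it is a linear order, and some countable coded $\omega$-model of $\SDC$ contains $G$ and $L$ and regards $L$ as a well order. Every well order has this property, by (F3). By (F2), there are such an order $L$ and such a model $\M$ together with a descending sequence $d_0>_Ld_1>_L\cdots$ outside $\M$. Put
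\[
L_0=\{c\in L:\forall n\ c<_Ld_n\}.
\]
Each $c\in L_0$ has an immediate successor $c^+$ in $L$, since $\M$ regards $L$ as well ordered. Also $c^+\in L_0$, since $c^+\le_Ld_{n+1}<_Ld_n$ for all $n$.

A \emph{derivation} is a nonempty subtree of $\N^{<\N}$ in which each node is labeled with an instance of a rule and with a \emph{height} in $L$. We require that the children of a node correspond to its premises, have those premises as their conclusions, and have smaller heights than the node. Being a derivation is arithmetical. The conclusion and height of a derivation are those of its root.

Let $\Cc$ consist of the conclusions of the derivations in $\M$ whose height is in $L_0$. It exists by arithmetical comprehension. For any derivation in $\M$, soundness and $\Pi^1_1$ transfinite induction along $L$, both applied in $\M$, show that all its conclusions are correct in $\M$. This gives (C1).

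\smallskip
\noindent\emph{Claim.} Let $B\in\M$, and let $\theta$ be arithmetical with parameters in $\M$. Suppose that for each $b\in B$ some $R\in\Cc$ satisfies $\theta(b,R)$. Then for some $c\in L_0$, the model $\M$ contains a sequence $\la D_b:b\in B\ra$ of derivations of height at most $c$ whose conclusions $R_b$ satisfy $\theta(b,R_b)$.

\smallskip
Let $\psi(c)$ be the $\Sigma^1_1$ assertion that such a sequence exists with bound $c$. By $\Sigma^1_1$ choice in $\M$, we have $\M\models\psi(d_n)$ for every $n$. By $\Pi^1_1$ transfinite induction in $\M$, there is an $L$-least $c$ with $\M\models\psi(c)$. Then $c\le_Ld_{n+1}<_Ld_n$ for every $n$, so $c\in L_0$. This proves the claim.

Condition (C3) follows by taking the sequence of conclusions given by the claim. For (C2), use the claim to collect derivations of all the premises with a common bound $c\in L_0$, and attach them to a new root of height $c^+$. So $\Cc$ is adequate.

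Let $M$ be given by Proposition~\ref{construction}, and suppose that a finite $M$-augmenting path starts at $s$. Take $N\subseteq M$ with $(V,N,s)\in\Cc$. Cut the path at its first vertex after $s$ that is outside $V(N)$. The result is an $N$-augmenting path from $s$. It is finite, so it belongs to $\M$. This contradicts (C1).
\end{proof}

In a bipartite graph, the usual alternating path argument obtains a K\"onig cover arithmetically from a strongly maximal matching. So Theorem~\ref{SMMupper} includes the main theorem of \cite{simpsonkdt}.

\section{Lower bounds from graphs with no infinite paths}\label{sec.lower}

\subsection{Perfect matchings code winning strategies}

The reversal in \cite{FJLM} uses $\Pi^1_1$ transfinite induction to verify condition (A) for its coding graphs. We avoid this by building two forests and showing in $\ACA$ that they cannot both have obstructions.

We use the familiar connection between matchings and games in which a player who cannot move loses. The game is first modified so that each position has at most one winning move. This modification plays the role of the passage to least witnesses in \cite[Lemma 6.9]{FJLM}.

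\begin{theorem}\label{reversal}
Finite Path $\PM$ for forests implies $\ATR$ over $\RCA$.
\end{theorem}

\begin{proof}
The reversal to $\ACA$ in \cite[Proposition 3.5]{FJLM}, a result due to Sakakibara, applies $\PM$ only to a disjoint union of paths with one or three edges. So we may work in $\ACA$.

Let $T\subseteq\N^{<\N}$ be a nonempty tree with no infinite path. In the \emph{game on $T$}, two players start at the root and take turns moving to a child. A player who cannot move loses. By (F5), it suffices to show that all such games are determined. Indeed, a $\Delta^0_1$ game is given by sets $W_0,W_1$ of finite sequences such that every play has an initial segment in exactly one of them. Forbid player $i$ to move once the position has an initial segment in $W_{1-i}$. The legal positions then form a tree with no infinite path, and a winning strategy on this tree yields one for the original game.

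For $\tau\in T$, define
\begin{align*}
\Left(\tau)&=\{(\tau{\upharpoonright}k)^\frown j\in T: k<|\tau|\text{ and }j<\tau(k)\},\\
\Opt(\tau)&=\Left(\tau)\cup\{\tau^\frown j\in T:j\in\N\}.
\end{align*}
These sets have three properties.
\begin{enumerate}
\item[(a)] Every member of $\Opt(\tau)$ precedes $\tau$ in the Kleene--Brouwer order.
\item[(b)] If $\rho$ is a child of $\tau$, then $\Left(\rho)\subseteq\Opt(\tau)$.
\item[(c)] If $\rho,\rho'\in\Opt(\tau)$ are distinct, then $\rho\in\Opt(\rho')$ or $\rho'\in\Opt(\rho)$.
\end{enumerate}
The first two are immediate. For (c), write $\rho=(\tau{\upharpoonright}k)^\frown j$ and $\rho'=(\tau{\upharpoonright}k')^\frown j'$. If $(k,j)$ precedes $(k',j')$ lexicographically, then $\rho\in\Left(\rho')$.

Call $Z\subseteq T$ \emph{defended} if $\Opt(\rho)\cap Z\ne\emptyset$ whenever $\tau\in Z$ and $\rho\in\Opt(\tau)$. The union of two defended sets is defended. Moreover,
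\begin{equation}\label{defended}
\text{if $Z$ is defended and $\tau\in Z$, then }\Opt(\tau)\cap Z=\emptyset.
\end{equation}
For if $\tau$ were the Kleene--Brouwer least counterexample, then any $\rho\in\Opt(\tau)\cap Z$ would be a smaller one.

Let $U$ be the tree of sequences $p=\la\tau_0,\dots,\tau_k\ra$ with $\tau_0=\la\ra$ and $\tau_{i+1}\in\Opt(\tau_i)$. Write $\ell(p)=\tau_k$, and let $r=\la\tau_0\ra$ be the root. Regard $U$ as a graph by joining each node to its children. An infinite path in this graph would eventually move only away from the root, contradicting (a) and (F1). So $U$ and $U-r$ are forests with no infinite path.

\smallskip
\noindent\emph{Claim.} At least one of $U$ and $U-r$ satisfies condition (A).

\smallskip
Let $U'$ be either forest, and suppose that $(M,s)$ is an obstruction in $U'$. Let $R$ be the set of last vertices of $M$-alternating paths of even length from $s$, including $s$ itself.

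We first check that if $p\in R$ and $q$ is a neighbor of $p$ in $U'$, then $q$ has a second neighbor in $R$. Let $P$ witness that $p\in R$. If $q$ is on $P$, then it immediately precedes $p$, since $U'$ is a forest. The vertex before $q$ is then in $R$. If $q$ is not on $P$, then $P$ extended by $q$ is alternating but not augmenting. So $q$ has an $M$-mate, which is not on $P$ and belongs to $R$.

Applying this to the children of each $p\in R$ shows that $\ell[R]$ is defended. By (c) and \eqref{defended}, $R$ contains no two siblings. Now let $t$ be a shortest member of $R$. If $t$ had a parent in $U'$, then the second neighbor of that parent in $R$ would be a sibling of $t$ or shorter than $t$. Both are impossible. So $t=r$ if $U'=U$, and $t$ is a child of $r$ if $U'=U-r$.

If both forests had obstructions, there would thus be a defended set containing $\la\ra$ and a defended set meeting $\Opt(\la\ra)$. Their union would contradict \eqref{defended}. This proves the claim.

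\smallskip
By hypothesis, one of the two forests has a perfect matching $M$. Let $W$ be the set of $p\in U$ that are not matched to one of their children. If $p\in W$, then each child $q$ of $p$ is matched to a child of $q$, and that child is in $W$. Hence $Z=\ell[W]$ is defended.

Suppose that $\tau\in Z$ and that $\rho$ is a child of $\tau$ in $T$. Then $Z$ meets $\Opt(\rho)$, but it misses $\Left(\rho)$ by (b) and \eqref{defended}. So $\rho$ has a child in $Z$. Thus every move from a position in $Z$ can be answered by a move back into $Z$.

If $r\in W$, then $\la\ra\in Z$, and the second player wins by always moving into $Z$. Otherwise $r$ is matched to a child, which is in $W$. Since $\Left(\la\ra)=\emptyset$, the root of $T$ then has a child in $Z$, and the first player wins by always moving into $Z$.
\end{proof}

\subsection{The strength of \texorpdfstring{$(\star)$}{(*)}}

Question 4.20 of \cite{FJLM} asks for the strength of $(\star)$, and whether it implies $\PM$. Adding two vertices to a graph is enough to answer this.

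\begin{proposition}\label{star}
$(\star)$ implies Finite Path $\PM$ over $\RCA$.
\end{proposition}

\begin{proof}
Suppose that $G=(V,E)$ has no infinite path, satisfies condition (A), and has no perfect matching. Every matching of $G$ misses at least four vertices, since otherwise at most three augmentations would make it perfect. Form $G^+$ by adding vertices $u,w$ adjacent to each other and to all of $V$. We show that $G^+$ is a counterexample to $(\star)$.

Let $M$ be a matching of $G^+$, and put $M_0=M\cap E$. At most two vertices of $V$ are matched to $u$ or $w$. So there are distinct $z,z'\in V\setminus V(M)$.

To verify condition (A), let $s\notin V(M)$. If $s\in\{u,w\}$, use the path $(s,z)$. Otherwise take an $M_0$-augmenting path in $G$ from $s$, with last vertex $x$. If $x\notin V(M)$, this path is $M$-augmenting. If not, $x$ is matched to $u$ or $w$. Extend the path by that vertex, and then by one of $z,z'$ different from $s$.

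Now assume $M\ne\emptyset$. We find a proper $M$-augmenting path. Up to exchanging $u$ and $w$, there are four cases.
\begin{enumerate}
\item If $u,w\notin V(M)$, take $\{x,y\}\in M$ and use $(u,x,y,w)$.
\item If $\{u,w\}\in M$, use $(z,u,w,z')$.
\item If $\{u,x\}\in M$ and $w\notin V(M)$, use $(z,u,x,w)$.
\item Suppose that $\{u,x\},\{w,y\}\in M$ with $x,y\in V$. Take an $M_0$-augmenting path $P$ in $G$ from $x$. If it ends at $y$, use $(z,u)^\frown P^\frown(w,z')$. Otherwise it ends outside $V(M)$, without loss of generality not at $z$, and we use $(z,u)^\frown P$.
\end{enumerate}
So $G^+$ has no nonempty independent matching, and hence no nonempty independent subgraph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainA}]
$\ATR$ proves $\PM$ and $\SMM$ by Theorems~\ref{PMupper} and~\ref{SMMupper}. It therefore proves the restrictions of $\PM$, and also $(\star)$, since a graph with a perfect matching is an independent subgraph of itself. In a graph with no infinite path, a strongly maximal matching has maximal support by Lemma~\ref{support}(1). So $\ATR$ proves Finite Path $\MM$.

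Conversely, work in $\RCA$. If a graph with no infinite path satisfies condition (A), then every strongly maximal matching and every matching of maximal support is perfect. Together with Proposition~\ref{star}, this shows that each listed principle implies Finite Path $\PM$ for forests. Now apply Theorem~\ref{reversal}.
\end{proof}

\section{Matchings for families of sets}\label{sec.families}

Let $\la A_i:i\in S\ra$ be a countable family of subsets of $\N$, and write $A_J=\bigcup_{i\in J}A_i$. A set $J\subseteq S$ is \emph{representable} if there is an injective function $f$ on $J$ with $f(i)\in A_i$ for all $i\in J$. It is \emph{critical} if it is representable and every such $f$ has range $A_J$ \cite{PS}. The principles $\MRSF$ and $\MCSF$ assert, respectively, that every family has a maximal representable subfamily and a maximal critical subfamily. Shore \cite{shore} raised the possibility that $\MCSF$ is equivalent to $\PtCA$. It is in fact much weaker.

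\begin{corollary}\label{families}
$\MRSF$ and $\MCSF$ are each equivalent to $\PCA$ over $\RCA$.
\end{corollary}

\begin{proof}
Both imply $\PCA$ by \cite{shore}. For the converse, form the bipartite graph joining each $i\in S$ to the elements of $A_i$, taken in a disjoint copy of $\N$. We identify injective choice functions with matchings. By Theorem~\ref{MMupper}, take a matching $M$ of maximal support.

The set $S\cap V(M)$ is representable. If a matching $N$ covered it together with another $i\in S$, then $P(i;N,M)$ would be $M$-augmenting. This proves $\MRSF$.

By $\Pi^1_1$ comprehension, let $J$ be the set of $i\in S\cap V(M)$ such that $M$ pins the mate $M(i)$. We claim that $M$ pins every $x\in A_i$ with $i\in J$. If $x\notin V(M)$, then $(M(i),i,x)$ is an escape from $M(i)$, which is impossible. So suppose that $P$ is an escape from $x$. It traverses each of its $M$-edges toward $S$. If it meets $\{M(i),i\}$, then a tail of $P$ is an escape from $M(i)$. If not, then $(M(i),i)^\frown P$ is one. This proves the claim, and hence $A_J=M[J]$.

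If an injective choice function $f$ on $J$ missed some $x\in A_J$, then $P(x;M,f)$ would be an infinite escape from $x$. So $J$ is critical.

Finally, let $J'\supseteq J$ be critical, with injective choice function $N$. Then $N$ pins each $x\in A_{J'}$, because switching along an escape would give an injective choice function on $J'$ that misses $x$. Since $M$ has maximal support, it is independent and $N/M=\emptyset$. By Lemma~\ref{indep}(4), $M$ pins each $x\in A_{J'}$. Therefore
\[
N[J']=A_{J'}\subseteq M[J]=A_J=N[J].
\]
As $N$ is injective, $J'=J$. This proves $\MCSF$.
\end{proof}

\end{document}
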